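\documentclass[11pt]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{natbib}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\step}[1]{\medskip\noindent$\triangleright$ \textbf{#1}}
\DeclareMathOperator{\Var}{Var}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title{Uniqueness of the stationary state of the infinitesimal model with convex selection in dimension one}
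\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider Fisher's infinitesimal model of sexual reproduction, with overlapping generations and a mortality rate depending on a scalar trait. We prove that there is exactly one stationary profile when the mortality rate is convex and coercive. The segregational variance is arbitrary. No symmetry, smoothness or growth condition is placed on the mortality rate, and no decay is required of the profile. This answers, in dimension one, a question of Calvez, Garnier and Patout. The proof is not perturbative. It relies on a pointwise bound on the Stein kernel of any stationary profile, from which we deduce that every stationary profile is non-degenerate.
\end{abstract}

\maketitle

\section{Introduction}

This article is concerned with the pairs $(\lambda_\e,F_\e)\in\R\times L^1(\R)$ that solve the nonlinear eigenvalue problem
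\begin{equation}\label{eq:PF}\tag{$PF_\e$}
\lambda_\e F_\e(z)+m(z)F_\e(z)=\mathcal B_\e(F_\e)(z)\,,\quad z\in\R\,.
\end{equation}
Here $\mathcal B_\e$ is the reproduction operator of the infinitesimal model \citep{Fisher,BEV}:
\begin{equation*}
\mathcal B_\e(f)(z):=\frac1{\e\sqrt\pi}\iint_{\R^2}\exp\left[-\frac1{\e^2}\left(z-\frac{z_1+z_2}2\right)^2\right]f(z_1)\frac{f(z_2)}{\int_\R f}\,dz_1dz_2\,.
\end{equation*}
The variable $z$ is a quantitative trait, and $m(z)$ is the death rate of the individuals that carry it. Mating is random. The trait of an offspring is the average of the two parental traits, plus an independent Gaussian term with variance $\e^2/2$. A solution of \eqref{eq:PF} describes a population that keeps the trait distribution $F_\e$ and grows at rate $\lambda_\e$ under the evolution
\begin{equation}\label{eq:time}
\p_tf+mf=\mathcal B_\e(f)\,.
\end{equation}
This balance between selection and segregation is a basic object of quantitative genetics \citep{Bulmer,TB}.

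The operator $\mathcal B_\e$ is homogeneous of degree one, but it does not preserve order, so the Krein--Rutman theory does not apply. \citet{BCGL} constructed solutions for symmetric single-well $m$ by the Schauder theorem. For small $\e$, \citet{CGP} constructed a locally unique, nearly Gaussian solution around each non-degenerate local minimum of $m$ that is not too high. They deduced that \eqref{eq:PF} can have several solutions when $m$ has two wells, and they left open whether the solution is unique when $m$ is convex.

Later work on \eqref{eq:time} has dealt with populations close to a Gaussian distribution. \citet{Raoul} studied weak selection, and \citet{Patout} and \citet{GHM} studied the Cauchy problem for small $\e$. The closest result to ours is due to \citet{HM}. For small $\e$ and a class of smooth mortality rates, they prove local stability, together with uniqueness among the profiles that satisfy a Gaussian moment bound. They point out that their estimates do not give uniqueness in the natural $L^1$ class.

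Non-perturbative results are available when generations do not overlap. The stationary problem then reads $\lambda F=e^{-m}\mathcal B_\e(F)$. It was studied by \citet{CLP} for quadratic $m$, and by \citet{CPS} and \citet{KMP} for strongly convex $m$. These works use in an essential way that multiplication by $e^{-m}$ preserves log-concavity. In \eqref{eq:PF} the corresponding factor is $1/(\lambda_\e+m)$, which is not log-concave even for $m(z)=z^2$.

We work in the following setting.

\begin{definition}[Assumptions on $m$, and solutions]\label{def:m}$ $\\
The function $m:\R\to\R$ is convex, and $m(z)\to+\infty$ as $\abs z\to\infty$. A \emph{solution} of \eqref{eq:PF} is a pair $(\lambda_\e,F_\e)$ such that $\lambda_\e\in\R$, $F_\e$ is a probability density, and the equation holds almost everywhere.
\end{definition}

The normalization of $F_\e$ only removes the homogeneity of the problem. Our main result is the following.

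\begin{thm}[Existence and uniqueness]\label{thm:main}$ $\\
Let $m$ be as in Definition \ref{def:m}.
\begin{itemize}
\item[(i)] For every $\e>0$, problem \eqref{eq:PF} has exactly one solution $(\lambda_\e,F_\e)$.
\item[(ii)] The map $\e\mapsto(\lambda_\e,F_\e)$ is real analytic from $(0,\infty)$ to $\R\times L^1(\R)$.
\item[(iii)] Let $\bar z_\e$ be the mean of $F_\e$. Then
\begin{equation}\label{eq:main stein}
\int_x^\infty(z-\bar z_\e)F_\e(z)\,dz\leq\e^2F_\e(x)\,,\quad x\in\R\,.
\end{equation}
The variance of $F_\e$ is smaller than $\e^2$, and $F_\e$ satisfies the Poincar\'e inequality with constant $\e^2$.
\end{itemize}
\end{thm}

The Gaussian distribution with variance $\e^2$, which is stationary in the absence of selection, gives equality in \eqref{eq:main stein}. If $m$ also satisfies the assumptions of \citet{CGP}, the solution that they construct for small $\e$ is the only one, and it extends analytically to all values of $\e$.

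\begin{remark}
Neither assumption on $m$ can simply be dropped. Uniqueness fails for the double wells mentioned above. It also fails for constant $m$, by translation invariance.
\end{remark}

Theorem \ref{thm:main} also applies to the model with competition considered by \citet{HM}.

\begin{cor}[Logistic competition]$ $\\
Let $r,\gamma,\e>0$, let $m$ be as in Definition \ref{def:m}, and let $(\lambda_\e,F_\e)$ be the solution of \eqref{eq:PF} for the mortality rate $m/r$. The equation
\[\p_tn=r\mathcal B_\e(n)-mn-\gamma n\int_\R n\]
has exactly one non-zero stationary state in $L^1_+(\R)$ if $\lambda_\e>0$, namely $(r\lambda_\e/\gamma)F_\e$. It has none if $\lambda_\e\leq0$.
\end{cor}

Indeed, a function $n$ with mass $\rho>0$ is stationary if and only if $(\gamma\rho/r,n/\rho)$ solves \eqref{eq:PF} for $m/r$.

Our substitute for log-concavity is the Stein kernel, that is, the quotient of the left-hand side of \eqref{eq:main stein} by $F_\e(x)$. This object, the weighted Poincar\'e inequality that it satisfies, and its behaviour under sums of independent variables are classical \citep{Cacoullos,Stein,LNP,Saumard}. We show that at equilibrium the selection step decreases the Stein kernel at every point. This is a pointwise and non-symmetric counterpart of the variance comparison used by \citet{BCGL}. It allows us to prove that the linearization of \eqref{eq:PF} is invertible at \emph{every} solution. The number of solutions is then constant along a deformation of $m$, and we count them for a very steep mortality rate.

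We do not prove that the solutions of \eqref{eq:time} converge to the stationary profile, and we do not treat traits of dimension $d\geq2$. Our argument uses the order of the real line throughout.

The next section reduces the invertibility of the linearized problem to two inequalities. It ends with the plan of the article.

\section{Reformulation of the problem}\label{sec:reformulation}

\subsection{Normalization and notation}\label{sec:notation}
Replacing $m(z)$ by $m(\e z)$ and $F_\e(z)$ by $\e F_\e(\e z)$, we may assume that $\e=1$. We drop the index $\e$ and set
\[G(z)=\frac{e^{-z^2}}{\sqrt\pi}\,,\qquad B(f,g)(z)=\iint_{\R^2}G\left(z-\frac{x+y}2\right)f(x)g(y)\,dxdy\,.\]
Let $(\lambda,F)$ be a solution, and let $z_*$ be a minimum point of $m$. We write
\[N=B(F,F)\,,\qquad\nu=\lambda+m\,,\qquad w=1/\nu\,.\]
The density of newborns $N$ is smooth and positive, so the equation $\nu F=N$ forces $\nu\geq0$. If $\nu(z_*)$ were zero, $F$ would be bounded below by a positive multiple of $1/\abs{z-z_*}$ near $z_*$, which is impossible. Hence
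\begin{equation*}
F=wN\,.
\end{equation*}
The function $w$ is positive and locally Lipschitz. It is non-decreasing on $(-\infty,z_*]$ and non-increasing on $[z_*,\infty)$, and $w(z)\leq C/(1+\abs z)$. Since $N$ has as many finite moments as $F$, the last bound shows by induction that all the moments of $F$ are finite.

Up to the end of Section \ref{sec:selection}, we choose the origin so that \emph{$F$ has mean zero}. In general $z_*\neq0$. Let $X,Y,\xi$ be independent random variables with densities $F,F,G$. Then $Z=(X+Y)/2+\xi$ has density $N$. Denoting by $v$ the variance of $F$, we have
\begin{equation}\label{eq:moments}
\int N=\int F=1\,,\qquad\int zN=\int zF=0\,,\qquad\int z^2N=\frac{1+v}2\,.
\end{equation}

\subsection{Some auxiliary functions}

\begin{definition}[The function $T_\rho$]$ $\\
Let $\rho$ be a positive continuous function with finite moments, and let $\bar z_\rho=\int z\rho/\int\rho$. We define
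\[T_\rho(x)=\int_x^\infty(z-\bar z_\rho)\rho(z)\,dz=\frac1{\int\rho}\iint_{y<x<z}(z-y)\rho(y)\rho(z)\,dydz>0\,.\]
The quotient $T_\rho/\rho$ is the Stein kernel of $\rho$.
\end{definition}

If $\eta\in\mathcal C^1(\R)$ and $\eta'$ has polynomial growth, then
\begin{equation}\label{eq:stein}
\int(z-\bar z_\rho)\eta\rho=\int T_\rho\,\eta'\,,\qquad\qquad\int\left(\eta-\frac{\int\eta\rho}{\int\rho}\right)^2\rho\leq\int T_\rho\,(\eta')^2\,.
\end{equation}
The identity is an integration by parts. For the inequality, integrate $(\eta(z)-\eta(y))^2\leq(z-y)\int_y^z(\eta')^2$ against $\rho(y)\rho(z)$ over $\{y<z\}$.

\begin{definition}[The functions $\tau,\sigma,\theta$ and the constants $\kappa_0,\kappa_1$]$ $\\
We set
\[\tau=\frac{T_F}F\,,\qquad\sigma=\frac{T_F}N=w\tau\,,\qquad\theta=\frac{T_{wF}}F\,,\]
and
\[\kappa_0=\frac{7+5v}{3+5v}\,,\qquad\kappa_1=\left(v\kappa_0-\frac{1+v}2\right)_+=\left(\frac{v-1}2+\frac{4v}{3+5v}\right)_+\,.\]
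\end{definition}

By \eqref{eq:stein} we have $\E\tau(X)=v$. We shall see in Section \ref{sec:apriori} that $\tau\leq1$, $\sigma\leq1$ and $v<1$.

\subsection{The linearized problem}
The solutions of \eqref{eq:PF} are the zeros with $F\geq0$ of the map
\begin{equation}\label{eq:map}
\mathcal F(\lambda,F)=\left(F-\frac{B(F,F)}{\lambda+m}\,,\ \int F-1\right),\qquad\lambda>-\min m\,,\quad F\in L^1(\R)\,.
\end{equation}
Its differential at a solution is the operator
\[L(\beta,f)=\left(f-2wB(f,F)+\beta wF\,,\ \int f\right).\]
The central result of the article is the following.

\begin{thm}[Non-degeneracy]\label{thm:nondeg}$ $\\
At every solution, $L$ is an isomorphism from $\R\times L^1(\R)$ onto $L^1(\R)\times\R$.
\end{thm}

We work with the adjoint problem. For $\phi\in L^\infty(\R)$, let
\[Q\phi(x)=\E\left[\phi(Z)\mid X=x\right]=\iint G\left(z-\frac{x+y}2\right)\phi(z)F(y)\,dydz\,.\]
This function is smooth, and all its derivatives are bounded. Theorem \ref{thm:nondeg} follows from two inequalities. The first one describes reproduction, and the second one describes selection.

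\begin{prop}[Estimate of the reproduction step]\label{prop:repro}$ $\\
Let $\phi\in L^\infty(\R)$ and $\psi=2Q\phi$. Assume that
\begin{equation}\label{eq:constraint}
\E[X\psi(X)]=\E[\psi'(X)]\,.
\end{equation}
Then $\displaystyle\int\phi^2N\geq\int(\kappa_0-\kappa_1\tau)(\psi')^2F$.
\end{prop}

\begin{prop}[Estimate of the selection step]\label{prop:selection}$ $\\
For every $x\in\R$, we have $\theta(x)<\kappa_0-\kappa_1\tau(x)$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:nondeg}]
The map $f\mapsto B(f,F)$ is bounded from $L^1$ to $W^{1,1}$, and $w$ is bounded and vanishes at infinity. Hence $f\mapsto wB(f,F)$ is compact on $L^1$, and $L$ is a compact perturbation of $(\beta,f)\mapsto(f,\beta)$. By the Fredholm alternative, it suffices to show that any $(\chi,c)\in L^\infty(\R)\times\R$ that annihilates the range of $L$ is zero. Such a pair satisfies
\begin{equation*}
\chi=\psi-c\,,\qquad\int\chi\,wF=0\,,\qquad\text{where}\quad\phi=w\chi\,,\quad\psi=2Q\phi\,.
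\end{equation*}

We first check \eqref{eq:constraint}. We have $\chi F=\phi N$, and differentiating under the integral gives $\psi'(X)=2\E[\xi\phi(Z)\mid X]$. As $X$ and $Y$ play the same role,
\[\E[X\psi(X)]=\int z\chi F=\E[Z\phi(Z)]=\E[X\phi(Z)]+\E[\xi\phi(Z)]=\frac12\E[X\psi(X)]+\frac12\E[\psi'(X)]\,.\]
This is \eqref{eq:constraint}. We now combine Proposition \ref{prop:repro} with the inequality in \eqref{eq:stein} for $\rho=wF$:
\[\int(\kappa_0-\kappa_1\tau)(\psi')^2F\leq\int\phi^2N=\int\chi^2wF\leq\int\theta\,(\psi')^2F\,.\]
By Proposition \ref{prop:selection}, $\psi'=0$. Thus $\chi$ is constant, and it vanishes because $\int\chi wF=0$. Then $\psi=0$ and $c=0$.
\end{proof}

The remaining sections proceed as follows.
\begin{itemize}[label=$\triangleright$]
\item Section \ref{sec:apriori} contains the a priori estimates on the Stein kernels of $F$ and $N$.
\item Section \ref{sec:repro} proves Proposition \ref{prop:repro}, by an orthogonal decomposition of $\phi(Z)$.
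\item Section \ref{sec:selection} proves Proposition \ref{prop:selection}. The difficulties due to the lack of symmetry are all located there.
\item Section \ref{sec:continuation} deduces Theorem \ref{thm:main} from Theorem \ref{thm:nondeg}.
\end{itemize}

\section{A priori estimates on stationary profiles}\label{sec:apriori}

\subsection{Comparison of the Stein kernels}

\begin{prop}[Bounds on the Stein kernels]\label{prop:stein}$ $
\begin{itemize}
\item[(i)] We have $T_F\leq wT_N$. The ratio $T_F/T_N$ is non-decreasing on $(-\infty,0]$, non-increasing on $[0,\infty)$, and at most $1$. Moreover $v<1$.
\item[(ii)] We have $N/2\leq T_N\leq N$. Consequently $\tau\leq1$ and $\sigma\leq T_F/T_N\leq1$.
\end{itemize}
\end{prop}

\begin{proof}
\step{Proof of (i).} Since $F$ and $N$ are both centered, $T_N'=-zN$ and $T_F'=-zF=wT_N'$. Integrating by parts, we get
\begin{equation}\label{eq:gap}
w(x)T_N(x)-T_F(x)=\begin{cases}\displaystyle\int_x^\infty\abs{w'}T_N&\text{if }x\geq z_*\,,\medskip\\ \displaystyle\int_{-\infty}^x\abs{w'}T_N&\text{if }x\leq z_*\,.\end{cases}
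\end{equation}
Hence $T_F\leq wT_N$. The monotonicity of the ratio follows from $(T_F/T_N)'=-zN(wT_N-T_F)/T_N^2$.

Since $\int\nu F=1$ and $\nu$ is convex and coercive, the set $\{\nu\leq1\}$ is an interval $[z_1,z_2]$ with $z_1<z_2$. Let $\varphi$ be a convex function with polynomial growth, and let $\ell$ be the affine function that agrees with $\varphi$ at $z_1$ and $z_2$. By \eqref{eq:moments},
\[\int\varphi\,(N-F)=\int(\varphi-\ell)(\nu-1)F\geq0\,,\]
because the integrand is non-negative. The choice $\varphi(z)=z_+$ gives $T_F(0)\leq T_N(0)$, so $T_F\leq T_N$ everywhere. For $\varphi(z)=z^2$ the inequality is strict, which gives $v<(1+v)/2$.

\step{Proof of (ii).} Let $\eta$ be a test function. Applying the identity in \eqref{eq:stein} to $X$ and to $\xi$, we find
\[\int T_N\eta'=\E[X\eta(Z)]+\E[\xi\eta(Z)]=\frac12\E[\tau(X)\eta'(Z)]+\frac12\E[\eta'(Z)]\,.\]
An integrable function with zero derivative vanishes, so
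\begin{equation*}
T_N=\frac12N+\frac12B(T_F,F)\,.
\end{equation*}
This gives $T_N\geq N/2$. It also gives $T_N-N=\frac12B(T_F-F,F)$, and therefore
\[\int(T_N-N)_+\leq\frac12\int(T_F-F)_+\,.\]
On the other hand, $(T_F-F)_+\leq(T_N-N)_+$ at every point. Where $w\leq1$, this follows from $T_F-F\leq w(T_N-N)$. Where $w\geq1$, it follows from $T_F\leq T_N$ and $F\geq N$. Both integrals are finite, so they vanish.
\end{proof}

\subsection{Two further estimates}
From now on we write
\[\bar w=\int wF=\int w^2N\,,\qquad g=\frac{e^{-v/2}}{\sqrt\pi}\,.\]
The first lemma says that, by convexity, $w$ cannot have a high peak unless the variance is small.

\begin{lem}[Height of the peak]\label{lem:peak}
We have $v\,w(z_*)\leq\bar w$.
\end{lem}

\begin{proof}
Convexity gives $\nu(z)-(z-z_*)\nu'(z)\leq\nu(z_*)$ almost everywhere, that is, $((z-z_*)w)'\leq\nu(z_*)w^2$. Integrating by parts and using $T_N\leq N$, we get
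\[v=\int(z-z_*)w\,zN=\int\big((z-z_*)w\big)'\,T_N\leq\nu(z_*)\int w^2N\,.\qedhere\]
\end{proof}

\begin{lem}[Estimates near the origin]\label{lem:origin}$ $\\
We have $N(z)\geq ge^{-z^2}$ for all $z$. If $v\leq4/7$, then $T_F(0)\leq(v+0.255)\,g$.
\end{lem}

\begin{proof}
Let $S=(X+Y)/2$, which has mean zero and variance $v/2$. Jensen's inequality gives $N(z)=G(z)\,\E e^{2zS-S^2}\geq G(z)e^{-v/2}$.

Let $\mu_4=\E X^4$. By \eqref{eq:stein}, $\E[\abs X\tau(X)]=\frac12\E\abs X^3$ and $\E[X^2\tau(X)]=\mu_4/3$. Since $\tau\leq1$, the Cauchy--Schwarz inequality gives
\[2T_F(0)=\E\abs X=\frac12\E\abs X^3+\E\big[\abs X(1-\tau(X))\big]\leq\sqrt{\frac{3v}4}\sqrt{\frac{\mu_4}3}+\sqrt{1-v}\sqrt{v-\frac{\mu_4}3}\leq\sqrt{v\left(1-\frac v4\right)}\,.\]
It remains to check that
\[h(v)=\frac{\pi v(1-v/4)e^v}{4(v+0.255)^2}\leq1\qquad\text{for }0<v\leq\frac47\,.\]
For $a>0$, the maximum of $\frac{v-a}{v(v+a)}$ over $v>0$ is $(3-2\sqrt2)/a$. Hence, on $(0,4/7]$,
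\[\frac{h'(v)}{h(v)}=1-\frac1{4-v}-\frac{v-0.255}{v(v+0.255)}\geq1-\frac7{24}-\frac{3-2\sqrt2}{0.255}>0\,.\]
Finally $h(4/7)<1$, because $\frac{6\pi}{49}e^{4/7}<0.6813$ and $(4/7+0.255)^2>0.6829$.
\end{proof}

\section{Analysis of the reproduction step}\label{sec:repro}

We expand $\phi(Z)$ in Hermite polynomials of $\xi$, and we keep the first two terms of the decomposition of \citet{Hoeffding} in the variables $(X,Y)$. Hermite expansions around a Gaussian population were used for this model by \citet{HM}. Here we only use that $\xi$ is Gaussian.

\begin{proof}[Proof of Proposition \ref{prop:repro}]
For $j\geq0$, let
\[A_j=\big(\E\psi^{(j)}(X)\big)^2\,,\qquad V_j=\Var\psi^{(j)}(X)\,.\]

\step{Step 1: orthogonal decomposition.} The polynomials $H_j=(-1)^jG^{(j)}/G$ are orthogonal for the law of $\xi$, and $\E H_j(\xi)^2=2^jj!$. Let $\phi_j=\E[H_j(\xi)\phi(Z)\mid X,Y]$. Differentiating $Q\phi$ under the integral, we get
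\[\E[\phi_j\mid X]=2^{j-1}\psi^{(j)}(X)\,,\]
and the same formula holds with $Y$ in place of $X$. As $X$ and $Y$ are independent, $\E\phi_j^2\geq4^{j-1}(A_j+2V_j)$. Bessel's inequality in the variable $\xi$ then yields
\begin{equation}\label{eq:bessel}
\int\phi^2N\geq\sum_{j=0}^3\frac{2^{j-2}}{j!}(A_j+2V_j)\geq\frac12V_0+\frac12A_1+V_1+\frac12A_2+V_2+\frac13(A_3+V_3)\,.
\end{equation}

\step{Step 2: derivatives of order two and three.} By \eqref{eq:stein} and $\tau\leq1$, we have $A_3+V_3\geq V_2$. Let
\[p=\int\tau(\psi'')^2F\,,\qquad q=\int(1-\tau)(\psi'')^2F\,.\]
Then $A_2+V_2=p+q$, and $p\geq V_1$ by \eqref{eq:stein}. Since $\int\tau F=v$, two applications of the Cauchy--Schwarz inequality give
\[A_2\leq\left(\sqrt{vp}+\sqrt{(1-v)q}\right)^2\leq\frac{8v}{3+5v}\,p+\frac85\,q\,.\]
The second one uses $\frac{3+5v}8+\frac{5(1-v)}8=1$. Therefore
\[\frac12A_2+V_2+\frac13(A_3+V_3)\geq\frac43(p+q)-\frac56A_2\geq\frac4{3+5v}\,p\geq(\kappa_0-1)V_1\,.\]

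\step{Step 3: use of the constraint.} By \eqref{eq:constraint} and \eqref{eq:stein}, $A_1=(\E[X\psi(X)])^2=(\int\tau\psi'F)^2$. Hence
\[A_1\leq vV_0\qquad\text{and}\qquad A_1\leq v\int\tau(\psi')^2F\,.\]
We insert Step 2 and these two bounds in \eqref{eq:bessel}:
\[\int\phi^2N\geq\frac{1+v}{2v}A_1+\kappa_0V_1=\kappa_0\int(\psi')^2F-\left(\kappa_0-\frac{1+v}{2v}\right)A_1\geq\int(\kappa_0-\kappa_1\tau)(\psi')^2F\,.\qedhere\]
\end{proof}

\section{Analysis of the selection step}\label{sec:selection}

\subsection{Heuristics and statement of the estimates}
Without selection, $F$ is the standard Gaussian density, $v=1$, and $\theta=\tau=\kappa_0-\kappa_1\tau=1$. Proposition \ref{prop:selection} then degenerates into an equality, in accordance with translation invariance. So the proof cannot afford any loss as $v\to1$.

If $wF$ is centered, the argument that gave \eqref{eq:gap} shows that $T_{wF}\leq wT_F$. Then $\theta\leq\sigma\leq1$, which is enough. In general $wF$ is not centered, and the shift of its mean creates an error term. The first lemma bounds this error. We use the notation
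\[k=\frac{1-v}v>0\,.\]

\begin{lem}[Estimate of $\theta$]\label{lem:theta}$ $\\
Let $x\in\R$, and let $\sigma_*$ be an upper bound for $\sigma$ on the closed interval between $z_*$ and $x$. Then, at the point $x$,
\begin{equation}\label{eq:theta}
\theta\leq\sigma+\left(1-\frac\sigma{4\sigma_*}\right)\min\big\{k\sigma\,,\ 2\sigma_*(1-\tau)\big\}\,.
\end{equation}
\end{lem}

The choice $\sigma_*=1$ is always allowed. It is sufficient except when selection is strong and $x$ is near the peak of $w$. The second lemma covers this situation.

\begin{lem}[Estimate of $\sigma$ near the peak]\label{lem:sigma}$ $\\
Assume that $v\leq4/7$, and let $\bar v=\max\{v,1/3\}$. If $w(x)\geq3/2$, then $\sigma(x)\leq(2+7\bar v)/6$.
\end{lem}

We first deduce the proposition from these lemmas, and prove them afterwards.

\subsection{Proof of Proposition \ref{prop:selection}}
As functions of $v\in(0,1]$, $\kappa_0$ is decreasing and $\kappa_1$ is non-decreasing. We record the values
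\begin{equation}\label{eq:values}
\kappa_0(\tfrac13)=\tfrac{13}7\,,\quad\kappa_1(\tfrac13)=0\,,\qquad\kappa_0(\tfrac47)=\tfrac{69}{41}\,,\quad\kappa_1(\tfrac47)=\tfrac{101}{574}<0.176\,,\qquad\kappa_1(1)=\tfrac12\,.
\end{equation}
For fixed $\tau\in[0,1]$ and $\sigma_*$, the right-hand side of \eqref{eq:theta} is non-decreasing in $\sigma\in[0,\sigma_*]$, since each of its two branches is. Hence
\begin{equation}\label{eq:theta2}
\theta\leq\sigma_*\left(1+\frac34\min\{k,2(1-\tau)\}\right).
\end{equation}
We fix $x$, at which all functions are evaluated, and we distinguish three cases.

\step{Case 1: $v\geq4/7$.} We take $\sigma_*=1$ and set $\mu=\min\{k,2(1-\tau)\}$. Here $\kappa_1=v\kappa_0-(1+v)/2$, so $\kappa_0-\kappa_1=1+vk(\kappa_0-\frac12)$. Using \eqref{eq:theta2}, then $1-\tau\geq\mu/2$, and then $\mu\leq k$, we obtain
\begin{align*}
\kappa_0-\kappa_1\tau-\theta&\geq vk\left(\kappa_0-\frac12\right)-\left(\frac34-\frac{\kappa_1}2\right)\mu\\
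&\geq k\left[v\left(\kappa_0-\frac12\right)-\frac34+\frac{\kappa_1}2\right]=k\,\frac{15v^2+13v-12}{4(3+5v)}\,.
\end{align*}
The numerator is increasing in $v$ and equals $16/49$ at $v=4/7$. So the last quantity is positive.

\step{Case 2: $v\leq4/7$ and $w(x)\leq3/2$.} We again take $\sigma_*=1$. By \eqref{eq:values}, $\kappa_0-\kappa_1\tau>3/2$. If $\sigma\leq3v/2$, the first branch of \eqref{eq:theta} gives $\theta\leq(1+k)\sigma=\sigma/v\leq3/2$, and we are done.

Assume now that $\sigma>3v/2$. The second branch gives
\[\theta+\kappa_1\tau\leq\sigma+\left(2-\frac\sigma2\right)(1-\tau)+\kappa_1\tau\,.\]
The right-hand side is decreasing in $\tau$, and $\tau=\sigma/w\geq2\sigma/3$. Using $\sigma^2\leq\sigma$, we get
\[\theta+\kappa_1\tau\leq2-\frac56\sigma+\frac13\sigma^2+\frac23\kappa_1\sigma\leq2-\left(\frac12-\frac23\kappa_1\right)\sigma\leq2-\left(\frac34-\kappa_1\right)v\leq2-0.57\,v\,.\]
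This is smaller than $\kappa_0=1+\frac4{3+5v}$, because $(1-0.57v)(3+5v)=3+3.29v-2.85v^2\leq3.95$ for all $v$.

\step{Case 3: $v\leq4/7$ and $w(x)\geq3/2$.} Then $w\geq3/2$ between $z_*$ and $x$. By Lemma \ref{lem:sigma} we may take $\sigma_*=(2+7\bar v)/6$.

If $v\leq1/3$, then \eqref{eq:theta2} gives $\theta\leq\frac{13}{18}\cdot\frac52<\frac{13}7\leq\kappa_0$, while $\kappa_1=0$.

If $1/3\leq v\leq4/7$, then \eqref{eq:theta2} gives
\[\theta\leq\sigma_*\left(1+\frac34k\right)=\frac{(2+7v)(3+v)}{24v}\,.\]
Moreover $\tau=\sigma/w\leq2/3$. So it suffices to check that this bound is smaller than both $\kappa_0$ and $\kappa_0-\frac23(v\kappa_0-\frac{1+v}2)$. After multiplication by $24v(3+5v)$, the two conditions read
\[35v^3+16v^2-69v+18<0\,,\qquad75v^3+64v^2-93v+18<0\,.\]
Both polynomials are convex for $v>0$. The first one equals $-52/27$ at $v=1/3$ and $-474/49$ at $v=4/7$. The second one equals $-28/9$ at $v=1/3$ and $-86/343$ at $v=4/7$. Hence both are negative on $[1/3,4/7]$. \qed

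\subsection{Proof of Lemma \ref{lem:theta}}
By reflection we may assume that $x\geq z_*$. Let $\alpha\geq0$ be the right derivative of $\nu$ at $x$. We set
\[M_-=\int_{-\infty}^xwF\,,\quad M_+=\int_x^\infty wF\,,\quad I_-=-\int_{-\infty}^xw'T_F\,,\quad I_+=-\int_x^\infty w'T_F\,,\quad I=\int_{z_*}^x\abs{w'}T_F\,.\]
Thus $M_-+M_+=\bar w$ and $I_-\leq I$.

\step{Step 1: the error term.} Integration by parts gives $\int_x^\infty zwF=w(x)T_F(x)-I_+$ and $\int zwF=-(I_-+I_+)$. The mean of $wF$ is therefore $-(I_-+I_+)/\bar w$, and
\begin{equation}\label{eq:error}
T_{wF}(x)=w(x)T_F(x)+\frac{I_-M_+-I_+M_-}{\bar w}\,.
\end{equation}
On $(z_*,\infty)$ we have $\abs{w'}T_F=\nu'\sigma\,wF$. By convexity, $\nu'\leq\alpha$ to the left of $x$ and $\nu'\geq\alpha$ to the right of $x$. Hence
\begin{equation}\label{eq:I}
I\leq\alpha\sigma_*M_-\,,\qquad I_+\geq\alpha\int_x^\infty\sigma\,wF\,.
\end{equation}

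\step{Step 2: a partial cancellation.} Let $r=T_F/T_N$. We claim that
\begin{equation}\label{eq:quarter}
\int_x^\infty\sigma\,wF\geq\frac{r(x)}4\int_x^\infty wF\,.
\end{equation}
Assume first that $x\geq0$. The functions $T_F(z)$ and $w(z)/z$ are non-increasing on $(x,\infty)$. The measure $zF(z)\,dz=-dT_F$ has mass $T_F(x)$ on this interval, and the mean of $T_F$ for this measure is $T_F(x)/2$. Chebyshev's integral inequality therefore gives
\[\int_x^\infty T_F\,wF\geq\frac{T_F(x)}2\int_x^\infty wF\,.\]
For $z\geq x$ we have $N(z)\leq2T_N(z)\leq2T_N(x)$, so $\sigma(z)\geq T_F(z)/(2T_N(x))$. This proves \eqref{eq:quarter}.

If $x<0$, then $z_*<0$, and the previous case applies at the point $0$, where $r(0)\geq r(x)$. On $(x,0)$ we have $\sigma\geq r/2\geq r(x)/2$, by Proposition \ref{prop:stein}. Adding the two contributions proves \eqref{eq:quarter} again.

Since $r\geq\sigma$, the estimates \eqref{eq:I} and \eqref{eq:quarter} give $I_+M_-\geq\frac{\sigma(x)}{4\sigma_*}IM_+$. We divide \eqref{eq:error} by $F(x)$ and obtain
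\begin{equation}\label{eq:error2}
\theta(x)\leq\sigma(x)+\left(1-\frac{\sigma(x)}{4\sigma_*}\right)\frac{IM_+}{\bar wF(x)}\,.
\end{equation}

\step{Step 3: first bound on $IM_+$.} Let $\overline F(z)=\int_z^\infty F$. The quotient $T_F(z)/\overline F(z)=\E[X\mid X>z]$ is non-decreasing. So $T_F(z)\overline F(x)\leq T_F(x)\overline F(z)$ for $z\leq x$, and
\[I\,\overline F(x)\leq T_F(x)\int_{z_*}^\infty\abs{w'}\overline F=T_F(x)\int_{z_*}^\infty(w(z_*)-w)F\leq T_F(x)\,(w(z_*)-\bar w)\leq k\bar w\,T_F(x)\,.\]
The last inequality is Lemma \ref{lem:peak}. Since $M_+\leq w(x)\overline F(x)$, we get $IM_+/\bar w\leq kw(x)T_F(x)=k\sigma(x)F(x)$.

\step{Step 4: second bound on $IM_+$.} We use in turn \eqref{eq:I}, the convexity of $\nu$, the bound $N\leq2T_N$, the identity \eqref{eq:gap}, and the bound $wT_N\leq F$:
\[\frac{IM_+}{\bar w}\leq\sigma_*\alpha\int_x^\infty w^2N\leq\sigma_*\int_x^\infty\abs{w'}N\leq2\sigma_*\big(w(x)T_N(x)-T_F(x)\big)\leq2\sigma_*(1-\tau(x))F(x)\,.\]
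Inserting Steps 3 and 4 in \eqref{eq:error2} gives \eqref{eq:theta}. \qed

\subsection{Proof of Lemma \ref{lem:sigma}}
We argue by contradiction, and assume that $w(x)\geq3/2$ and
\[s_0:=\sigma(x)>\frac{2+7\bar v}6\geq\frac{13}{18}\,.\]
By reflection we may assume that $x\geq0$. Jensen's inequality gives $\nu(0)\leq\int\nu F=1$, and we know that $\nu(x)\leq2/3$. By convexity,
\begin{equation}\label{eq:chord}
w(sx)\geq\frac1{1-s/3}\geq1+\frac s3+\frac{s^2}9\,,\qquad0\leq s\leq1\,.
\end{equation}
Since $(T_N-T_F)'=z(w-1)N$ and $T_N(0)\geq T_F(0)$, we have
\begin{equation}\label{eq:D}
N(x)-T_F(x)\geq T_N(x)-T_F(x)\geq D:=\int_0^xz(w-1)N\,dz\,.
\end{equation}

\step{Step 1: the point $x$ is close to the origin.} On $[0,x]$ we have $N\geq T_N\geq T_N(x)$. So \eqref{eq:chord} gives $D\geq\frac5{36}x^2T_N(x)$. By \eqref{eq:D},
\[\frac{13}{18}<s_0\leq\frac{T_F(x)}{T_N(x)}\leq1-\frac5{36}x^2\,,\]
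and therefore $x^2<2$.

\step{Step 2: lower bounds on $[0,x]$.} Consider the probability measure on $[0,1]$ with density proportional to $se^{-x^2s^2}$. For $s\in[1/2,1)$, its density at $s$ is at least its density at $1-s$, because
\[\log\frac s{1-s}\geq2(2s-1)\geq x^2(2s-1)\,.\]
Its mean is thus at least $1/2$. By Jensen's inequality, the mean of $(1-s/3)^{-1}$ for this measure is at least $6/5$. Let $\delta=1-e^{-x^2}$, so that $\int_0^xze^{-z^2}dz=\delta/2$. From \eqref{eq:chord} and the bound $N\geq ge^{-z^2}$ of Lemma \ref{lem:origin}, we deduce
\begin{equation}\label{eq:lower}
D\geq\frac{g\delta}{10}\,,\qquad\int_0^xzF\,dz\geq\frac{3g\delta}5\,.
\end{equation}

\step{Step 3: conclusion.} Let $n=N(x)/g$. Then $\delta\geq1-n$, by Lemma \ref{lem:origin}. The estimates \eqref{eq:D} and \eqref{eq:lower} give $(1-s_0)n\geq(1-n)/10$, that is, $n\geq1/(11-10s_0)$. Since $T_F(0)=T_F(x)+\int_0^xzF$ and $s_0>3/5$, we find
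\[\frac{T_F(0)}g\geq s_0n+\frac35(1-n)\geq\frac35+\frac{s_0-3/5}{11-10s_0}=\frac12+\frac1{2(11-10s_0)}>\frac12+\frac3{2(23-35\bar v)}\,.\]
The maximum of the quadratic function $(23-35\bar v)(\bar v-0.245)$ is $14.425^2/140<3/2$. Hence the right-hand side is at least $\bar v+0.255$. This contradicts Lemma \ref{lem:origin}. \qed

\section{Existence and uniqueness of the stationary profile}\label{sec:continuation}

In this section we no longer center $F$. Instead, we translate $m$ and add a constant to it so that $m\geq0=m(0)$. By Section \ref{sec:notation} and an integration of the equation, every solution satisfies
\begin{equation}\label{eq:mass}
\lambda>0\,,\qquad\lambda+\int mF=1\,.
\end{equation}

\subsection{A steep mortality rate}

\begin{lem}[Starting point of the continuation]\label{lem:start}$ $\\
If $M$ is large enough, the problem with mortality rate $M\abs z$ has exactly one solution.
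\end{lem}

\begin{proof}
Let $M\geq1$, and let $\mathcal X$ be the set of probability measures $F$ such that $\int\abs z\,dF\leq1/M$. It is complete for the distance $d(F_1,F_2)=\int\abs z\,d\abs{F_1-F_2}$, the mass at the origin being determined by the normalization.

Let $F\in\mathcal X$ and $N=B(F,F)$. By Markov's inequality, $N\geq c_0:=G(3)/2$ on $[-1,1]$. So there is a unique $\lambda>0$ such that $w=1/(\lambda+M\abs z)$ satisfies $\int wN=1$. As in \citet{BCGL}, we consider the map $\Phi(F)=wN$. It sends $\mathcal X$ into itself, because $\abs zw\leq1/M$. By \eqref{eq:mass}, its fixed points correspond exactly to the solutions.

Let $F_1,F_2\in\mathcal X$, and let $n=N_1-N_2=B(F_1-F_2,F_1+F_2)$. Since $F_1-F_2$ has mass zero,
\[\norm n_{L^p}\leq\norm{G'}_{L^p}d(F_1,F_2)\,,\qquad p=1,\infty\,.\]
We have
\[\Phi(F_1)-\Phi(F_2)=w_1n+(\lambda_2-\lambda_1)\,w_1\Phi(F_2)\,.\]
The left-hand side has integral zero. As $\int_{-1}^1w_1\leq1/c_0$ and $w_1\leq1$ outside $[-1,1]$, it follows that
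\[\abs{\lambda_2-\lambda_1}\int w_1\Phi(F_2)\leq\int w_1\abs n\leq\frac1{c_0}\norm n_{L^\infty}+\norm n_{L^1}\,.\]
The function $w_1$ decreases with $\abs z$, so Chebyshev's integral inequality gives $\int\abs zw_1\Phi(F_2)\leq\frac1M\int w_1\Phi(F_2)$. Altogether,
\[d(\Phi(F_1),\Phi(F_2))\leq\frac1M\left(2\norm{G'}_{L^1}+\frac1{c_0}\norm{G'}_{L^\infty}\right)d(F_1,F_2)\,.\]
Thus $\Phi$ is a contraction for large $M$.
\end{proof}

\subsection{Continuation -- Theorem \ref{thm:main}(i)}
We fix $M$ as in Lemma \ref{lem:start}, and we set
\[m_t(z)=(1-t)M\abs z+t\,m(z)\,,\qquad0\leq t\leq1\,.\]
These functions satisfy Definition \ref{def:m}. There are constants $c,C>0$, independent of $t$, such that $m_t(z)\geq c\abs z-C$ on $\R$ and $m_t(z)\leq C\abs z$ on $[-1,1]$. In particular $w_{t,\lambda}=1/(\lambda+m_t)$ is a continuous function of $(t,\lambda)\in[0,1]\times(0,\infty)$ with values in $L^\infty(\R)$. Let $\Sigma$ be the set of triples $(t,\lambda,F)$ such that $(\lambda,F)$ is a solution for $m_t$.

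\step{Step 1: $\Sigma$ is compact in $[0,1]\times(0,\infty)\times L^1(\R)$.} By \eqref{eq:mass}, $\lambda\leq1$ and $\int\abs zF$ is bounded on $\Sigma$. Hence $N\geq c_1$ on $[-1,1]$, for some uniform $c_1>0$. The inequality
\[1=\int w_{t,\lambda}N\geq c_1\int_{-1}^1\frac{dz}{\lambda+C\abs z}\]
keeps $\lambda$ away from zero. The densities $N$ have bounded first moments and are bounded in $W^{1,1}$, so they form a relatively compact subset of $L^1$. The same is then true of the densities $F=w_{t,\lambda}N$. Finally, the equation passes to the limit.

\step{Step 2: local structure of $\Sigma$.} Let $(t_0,\lambda_0,F_0)\in\Sigma$. The map \eqref{eq:map} associated with $m_t$ and its differential in $(\lambda,F)$ are continuous in $(t,\lambda,F)$. By Theorem \ref{thm:nondeg} and the implicit function theorem, for every $t$ close to $t_0$ this map has exactly one zero $(\lambda,F)$ in a fixed neighbourhood of $(\lambda_0,F_0)$, and this zero depends continuously on $t$.

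We must check that $F\geq0$. Choose $R$ such that $w_{t,\lambda}\leq1/4$ outside $[-R,R]$, for all $t$ and all $\lambda>0$. If $F$ is close enough to $F_0$ in $L^1$, then $B(F,F)>0$ on $[-R,R]$, and $\norm{F_+}_{L^1}<2$. Since $B(F,F)\geq-2B(F_+,F_-)$, the equation $F=w_{t,\lambda}B(F,F)$ gives $F_-\leq\frac12B(F_+,F_-)$. Hence
\[\norm{F_-}_{L^1}\leq\frac12\norm{F_+}_{L^1}\norm{F_-}_{L^1}\,,\]
which forces $F_-=0$.

\step{Step 3: counting the solutions.} By Steps 1 and 2, the number of solutions for $m_t$ is finite and locally constant in $t\in[0,1]$. It equals one at $t=0$, by Lemma \ref{lem:start}. So it equals one at $t=1$. \qed

\subsection{Properties of the solution -- Theorem \ref{thm:main}(ii) and (iii)}
We return to the original variables, so that the kernel in \eqref{eq:map} is $\e^{-1}G(\cdot/\e)$. This kernel is a real analytic function of $\e>0$ with values in $L^1(\R)$, and $1/(\lambda+m)$ is a real analytic function of $\lambda>0$ with values in $L^\infty(\R)$. Hence the map \eqref{eq:map} is real analytic in $(\e,\lambda,F)$. Theorem \ref{thm:nondeg} and the analytic implicit function theorem provide an analytic curve of zeros through each solution. These zeros are non-negative, by the argument of Step 2 above. By (i), they coincide with $(\lambda_\e,F_\e)$. This proves (ii).

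After rescaling, the bounds $\tau\leq1$ and $v<1$ of Proposition \ref{prop:stein} become \eqref{eq:main stein} and the bound on the variance. The Poincar\'e inequality follows from \eqref{eq:main stein} and \eqref{eq:stein}. This proves (iii). \qed

\end{document}
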